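# A short proof of Gaussian approximation and bootstrap validity for debiased and thresholded spectral regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Zhang and Zhang proved that the Gaussian wild bootstrap gives valid simultaneous confidence regions for thresholded spectral regression estimators, with or without debiasing. We give a short, self-contained proof of this theorem and of the three Gaussian approximation theorems behind it, under the original hypotheses. The proof uses one lemma and one matrix identity. It cites no central limit theorem, anti-concentration inequality or Gaussian comparison theorem.

## 1. Known results and what is new

Wang, Zhang and Zhang [1] extend the ridge regression theory of Zhang and Politis [2] to general spectral filters. Their theory culminates in bootstrap validity (Theorem 8). This rests on three Gaussian approximations (Theorems 5–7) and on consistency results (Theorems 1–4). We take Theorems 5–8 together as the main theorem and prove them in full. Theorems 1–4 come out along the way. The separate deterministic Theorem 9 is not considered.

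**The known proof.** The argument of [1] uses a central limit theorem over rectangles and a Gaussian boundary bound, both placed in its supplement. It then runs a boundary argument for each statistic, proves a transfer lemma for the ordinary estimator, and treats the bootstrap in a further supplementary proof. Our account of the supplement follows the description in the main text of [1].

The two probabilistic inputs have their own literature.

- The rectangle central limit theorem is due to Chernozhukov, Chetverikov and Kato [3, 4].
- The boundary bound is Nazarov's inequality [5]. It is proved in [6] by integrating over the facets of a polyhedron. It is proved in [7] from Kane's noise-sensitivity theorem and the Berry–Esseen theorem.
- Chernozhukov, Chetverikov, Kato and Koike [8] recently obtained nearly sharp rates for arbitrary covariance. They use logistic smoothing and Gaussian integration by parts, avoid surface integrals, and bound boundary probabilities by the expected Gaussian maximum.

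**What is new.** The contribution is a simpler proof, with three simplifications.

1. **One lemma does all the distributional work.** We compare each probability directly with one smooth Gaussian expectation. Integration by parts shows that this expectation barely moves when the thresholds move. Non-Gaussian noise and small perturbations are then handled together, and no boundary probability has to be estimated.
2. **One expansion covers both estimators and all normalizations.** Both estimators equal least squares applied to slightly filtered data. Their difference is a remainder term, so the transfer lemma [1, Lemma A.1] is not needed.
3. **The bootstrap needs no approximation argument of its own.** The lemma also absorbs a small error in the noise level. The bootstrap model is therefore another instance of the model already treated.

The last two simplifications remain even if one grants the results of [3–8] for free.

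**Credit.** The replacement method is Lindeberg's, and its use with exponential smoothing of maxima appears in [9]. Integration by parts on Gibbs weights is standard in spin glass theory. Inequality (4) below is a smoothed form of the boundary bound in [8], and we claim no priority for it or for logistic smoothing. From [1, 2] we keep the spectral bias estimate, the selection argument, the use of Assumption 6, and the idea of comparing the rows of the two estimators. Checking a bootstrap along deterministic sequences is a classical device [10, Section 1.2].

## 2. The theorem

All limits are as $n\to\infty$, and inequalities are asserted for large $n$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_\infty$ for the maximum norm of a vector, and $\|\cdot\|_m$ for the $L^m$ norm of a random variable. Row $i$ of a matrix $M$ is $M_i$. Throughout, $G\sim N(0,I_n)$ is independent of the data.

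### Model and estimators

Let $Y=X\beta+e$, where $X=\sum_{j=1}^s\sqrt{\lambda_j}\,u_jv_j^{\mathsf T}$ is the singular value decomposition of a deterministic $n\times p$ matrix of rank $s$. Let $X^+$ be its pseudoinverse, and put $\beta_\perp=\beta-X^+X\beta$.

The filter $g_\alpha$ has residual $r_\alpha(\lambda)=1-\lambda g_\alpha(\lambda)$. The only property we assume of it is qualification of order $d$:
$$|r_\alpha(\lambda)|\,\lambda^d\le C_*\alpha^d\qquad(0<\lambda\le C_\lambda).\tag{Q}$$
For a deterministic $\alpha=\alpha_n$, the ordinary and debiased estimators have matrices
$$L^0=n^{-1}g_\alpha(X^{\mathsf T}X/n)X^{\mathsf T},\qquad D=\bigl(I+r_\alpha(X^{\mathsf T}X/n)\bigr)L^0 .$$
**Let $L$ be either $L^0$ or $D$.** With threshold $b=C_bn^{-\nu}$, where $C_b,\nu>0$, define
$$\hat\beta=LY,\qquad \hat\theta_i=\hat\beta_i\,\mathbf 1\{|\hat\beta_i|>b\},\qquad \hat\sigma^2=|Y-X\hat\theta|^2/n,$$
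$$N=\{i:|\beta_i|>b\},\qquad \tau_i=\sqrt{|L_i|^2+1/n},\qquad a_{il}=\frac{D_{il}}{\sqrt{|D_i|^2+1/n}}.$$
Put $a_{\max}=\max_{i,l}|a_{il}|$.

The bootstrap draws $Y^*=X\hat\theta+\hat\sigma G$ and computes $\hat\theta^*$ from $Y^*$ with the same $L$ and $b$. Put
$$T=\|\hat\theta-\beta\|_\infty,\qquad T^*=\|\hat\theta^*-\hat\theta\|_\infty .$$

### Assumptions

These are the assumptions of [1], with the same numbering. A7 is its nondegeneracy condition. The law of $e_1$ and all exponents are fixed, with $0<\alpha_\sigma\le\eta\le1/2$.

- **A1.** $c_\lambda n^{2\eta}\le\lambda_j\le C_\lambda n$ for all $j\le s$, where $c_\lambda>0$. Also $|\beta|=O(n^{\alpha_\beta})$ with $0<\alpha_\beta<(2d-1)\eta$.
- **A2.** $\alpha=O(n^{2\eta-\delta-1})$ with $(\eta+\alpha_\beta)/d<\delta<2\eta$.
- **A3.** The $e_l$ are i.i.d. and centered, with variance $\sigma^2>0$ and $\|e_1\|_m<\infty$ for some $m>4$.
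- **A4(a).** $p=O(n^{\alpha_p})$ with $0<\alpha_p<m\eta$.
- **A4(b).** $\nu+\alpha_p/m<\eta$. For a fixed $c_b\in(0,1)$, $|\beta_i|\le c_bb$ off $N$ and $|\beta_i|\ge b/c_b$ on $N$.
- **A5(a).** $\sum_{i\notin N}|\beta_i|=O(n^{\nu-\alpha_\sigma})$ and $\#N=O(n^{2(\eta-\alpha_\sigma)})$.
- **A5(b).** (i) $\max_{i\notin N}|\beta_i|=o((n\log n)^{-1/2})$. (ii) $\|\beta_\perp\|_\infty=o((n\log n)^{-1/2})$.
- **A6.** One of the following holds.
  - (A) $a_{\max}=o\bigl(\min\{n^{(\alpha_\sigma-1)/2},n^{-1/3}\}\log^{-3/2}n\bigr)$.
  - (B) $\alpha_\sigma<1/2$, $p=o(n^{\alpha_\sigma}\log^{-3}n)$ and $a_{\max}=O(n^{-\alpha_\sigma}\log^{-3/2}n)$.
- **A7.** $\min_i\sum_la_{il}^2\ge c_a$ for a fixed $c_a>0$.

### Statement

For random vectors in $\mathbb R^p$, write $S\approx S'$ if
$$\sup_{t\in[0,\infty]^p}\bigl|\mathbb P(|S_i|\le t_i\ \forall i)-\mathbb P(|S'_i|\le t_i\ \forall i)\bigr|\to0 .$$
This relation is transitive, and it is unchanged by a common deterministic rescaling of the coordinates. For a nonempty index set $J$ and positive weights $w$, let
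$$H_{J,w}(x)=\mathbb P\Bigl(\max_{i\in J}\sigma|(LG)_i|/w_i\le x\Bigr).$$

**Theorem.** *Assume (Q), A1–A3, A4(a), A5(b)(ii), A6 and A7.*

**(a)** *We have $\hat\beta-\beta\approx\sigma LG$. In particular,*
$$\sup_x\Bigl|\mathbb P\Bigl(\max_i|\hat\beta_i-\beta_i|/\tau_i\le x\Bigr)-H_{\{1,\dots,p\},\tau}(x)\Bigr|\to0 .$$

**(b)** *Assume also A4(b), A5(b)(i) and $N\ne\varnothing$. Then, both for $w=\tau$ and for $w\equiv1$,*
$$\sup_x\Bigl|\mathbb P\Bigl(\max_i|\hat\theta_i-\beta_i|/w_i\le x\Bigr)-H_{N,w}(x)\Bigr|\to0 .$$

**(c)** *Assume, in addition to the hypotheses of (b), A5(a) and $s=p$. Then*
$$\sup_x\bigl|\mathbb P(T^*\le x\mid Y)-\mathbb P(T\le x)\bigr|=o_p(1).$$
*Fix $\alpha^*\in(0,1)$. Let $\hat c$ be the conditional $(1-\alpha^*)$-quantile of $T^*$, or the corresponding empirical quantile of $B_n\to\infty$ conditionally independent replicates. Then $\mathbb P(T\le\hat c)\to1-\alpha^*$.*

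Part (a) contains Theorem 5 of [1] when $L=D$ and Theorem 6 when $L=L^0$. Part (b) with $w=\tau$ is Theorem 7, and part (c) is Theorem 8. The Gaussian variables used to define the approximating laws in [1] correspond to $\sigma u_j^{\mathsf T}G$.

## 3. The lemma

We use two textbook inequalities, and include their proofs. If $A$ has $p$ rows of unit length, then
$$\mathbb E\|AG\|_\infty\le\sqrt{2\log(2p)}.\tag{1}$$
Indeed, Jensen's inequality gives $\exp(x\,\mathbb E\|AG\|_\infty)\le2p\exp(x^2/2)$, and we take $x=\sqrt{2\log(2p)}$.

If $e$ has i.i.d. centered entries and $c\in\mathbb R^n$, then
$$\begin{aligned}\|c\cdot e\|_m&\le2\Bigl\|\sum_lc_le_l\operatorname{sign}G_l\Bigr\|_m\le\sqrt{2\pi}\,\Bigl\|\sum_lc_le_lG_l\Bigr\|_m\\&=C_m\Bigl\|\sum_lc_l^2e_l^2\Bigr\|_{m/2}^{1/2}\le C_m|c|\,\|e_1\|_m.\end{aligned}\tag{2}$$
The four steps are symmetrization, Jensen's inequality over the $|G_l|$, conditioning on $e$, and the triangle inequality in $L^{m/2}$.

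**Lemma.** *Let $A$ be a deterministic $p\times n$ matrix with rows of unit length, such that $\log p=O(\log n)$ and*
$$\Gamma:=\sum_l\max_i|A_{il}|^3=o(\log^{-9/2}n).$$
*Let $\xi\in\mathbb R^n$ have i.i.d. entries from a fixed law with mean $0$, variance $1$ and finite third absolute moment. If a random vector $S$ satisfies $\|S-A\xi\|_\infty=o_p(\log^{-1/2}n)$, then $S\approx AG$.*

The matrix $A$ may have any rank, and $S-A\xi$ may depend on $\xi$ in any way.

*Proof.* Append $-A$ to $A$ and $-S$ to $S$, keeping the letter $p$ for the number of rows. It then suffices to compare $\mathbb P(S\le t)$ with $\mathbb P(AG\le t)$ uniformly over $t\in\mathbb R^p$, with inequalities read coordinatewise. Infinite $t_i$ follow by monotone limits. A scalar added to a vector is added to every coordinate.

Choose a deterministic $\varepsilon=\varepsilon_n>0$ and put $\gamma=\log(pn)/\varepsilon$. By the hypotheses, we can let $\varepsilon\sqrt{\log n}\to0$ so slowly that
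$$\mathbb P(\|S-A\xi\|_\infty>\varepsilon)\to0\qquad\text{and}\qquad\gamma^3\Gamma\to0 .$$
Define
$$f(z)=\frac1{1+\sum_i\exp(\gamma z_i)},\qquad \pi_i(z)=\exp(\gamma z_i)f(z),\qquad \Psi(t)=\mathbb Ef(AG-t).$$

*Sandwich.* When $\|S-A\xi\|_\infty\le\varepsilon$,
$$f(A\xi-t+2\varepsilon)-\tfrac1n\le\mathbf 1\{S\le t\}\le f(A\xi-t-2\varepsilon)+\tfrac1n.\tag{3}$$
Indeed, if $S\le t$, every coordinate of the argument on the right is at most $-\varepsilon$, so there $f\ge1-p\exp(-\gamma\varepsilon)=1-1/n$. Otherwise some coordinate of the argument on the left exceeds $\varepsilon$, so there $f\le\exp(-\gamma\varepsilon)\le1/n$.

*Shift.* We have
$$f+\sum_i\pi_i=1,\qquad \partial_if=-\gamma\pi_if,\qquad \partial_j\pi_i=\gamma\pi_i(\mathbf 1\{i=j\}-\pi_j).$$
Let $Z=AG$, and evaluate $f$ and $\pi_i$ at $Z-t$. Apply Gaussian integration by parts, $\mathbb E[G_l\varphi(G)]=\mathbb E[\partial_l\varphi(G)]$. Since $A_i\cdot A_j\le1=A_i\cdot A_i$,
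$$\mathbb E[Z_i\pi_i]=\gamma\,\mathbb E\Bigl[\pi_i\Bigl(1-\sum_j(A_i\cdot A_j)\pi_j\Bigr)\Bigr]\ge\gamma\,\mathbb E[\pi_if]=\partial_i\Psi(t).$$
Summing over $i$ gives
$$0\le\sum_i\partial_i\Psi(t)\le\mathbb E\|Z\|_\infty.\tag{4}$$
By (1), therefore, $\Psi(t\pm2\varepsilon)=\Psi(t)+o(1)$ uniformly in $t$.

*Swap.* Along a line with direction $v$, the function $W=1/f\ge1$ satisfies $|W^{(j)}|\le(\gamma\|v\|_\infty)^jW$. Hence, along that line,
$$|f'''|=\Bigl|-\frac{W'''}{W^2}+\frac{6W'W''}{W^3}-\frac{6(W')^3}{W^4}\Bigr|\le13\gamma^3\|v\|_\infty^3 .$$
Replace the $\xi_l$ by independent standard normal variables, one at a time. At step $l$, expand $f$ to second order in the variable being replaced, about $0$. The direction $v$ is column $l$ of $A$. The terms of order at most two have equal expectations, by independence and the matching moments. Summing the remainders gives
$$\sup_t|\mathbb Ef(A\xi-t)-\Psi(t)|\le\tfrac{13}6\bigl(\mathbb E|\xi_1|^3+\mathbb E|G_1|^3\bigr)\gamma^3\Gamma\to0 .$$

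Taking expectations in (3) now gives $\mathbb P(S\le t)=\Psi(t)+o(1)$ uniformly in $t$. The same holds, with the same $\Psi$, for $\xi=G$ and $S=AG$. Subtracting proves the lemma. ∎

## 4. Proof of the theorem

In Steps 1–3, which prove (a) and (b), we allow the noise to be either as in A3 or of the form
$$e=\sigma_nG,\qquad\text{with deterministic }\sigma_n=\sigma+o(1/\log n).\tag{A3$'$}$$
The second case will be the bootstrap. In both cases $\|e_1\|_m$ is bounded.

### Step 1. One expansion

Let $R=\sum_jr_\alpha(\lambda_j/n)\,u_ju_j^{\mathsf T}$. The singular value decomposition gives
$$L=X^+(I-R^k),\qquad k=1\text{ for }L^0,\quad k=2\text{ for }D.$$
Consequently
$$\hat\beta-\beta=De+(L-D)e-X^+R^kX\beta-\beta_\perp.\tag{5}$$

Put $\kappa=d\delta-\eta-\alpha_\beta$. By A1 and A2, $d>1/2$ and $\kappa>0$. So (Q) gives
$$\|R\|\le C_*\max_j(n\alpha/\lambda_j)^d=O(n^{-d\delta})=O(n^{-\eta-\kappa}),$$
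$$|RX\beta|\le C_*(n\alpha)^d\max_j\lambda_j^{1/2-d}\,|\beta|=O(n^{-\kappa}).$$
Since $\|R\|\to0$, the row norms $|L_i|$, $|D_i|$ and $|X_i^+|$ agree within a factor $2$. They are all $O(n^{-\eta})$, because $\|X^+\|=O(n^{-\eta})$. Using $L-D=X^+(R^2-R^k)$, we obtain, uniformly in $i$,
$$|(L-D)_i|\le Cn^{-\eta-\kappa}|D_i|,\qquad |(X^+R^kX\beta)_i|\le Cn^{-\kappa}|D_i|.\tag{6}$$
Applying (2), (6) and A5(b)(ii) to (5) yields
$$\max_i\|\hat\beta_i-\beta_i\|_m=O(n^{-\eta}).\tag{7}$$

### Step 2. Proof of (a)

By A7, $|D_i|^2\ge c_a(|D_i|^2+1/n)\ge c_a/n$. Let $A$ have rows $D_i/|D_i|$, so that $|A_{il}|\le|a_{il}|/\sqrt{c_a}$. Since $\sum_{i,l}a_{il}^2\le p$,
$$\Gamma\le c_a^{-3/2}\min\{na_{\max}^3,\ pa_{\max}\}=o(\log^{-9/2}n).$$
Here A6(A) controls the first entry of the minimum and A6(B) controls the second.

Let $S_i=(\hat\beta_i-\beta_i)/(\sigma|D_i|)$. Take $\xi=e/\sigma$ under A3 and $\xi=G$ under A3′. After we divide coordinate $i$ of (5) by $\sigma|D_i|$, its four terms behave as follows in the maximum norm.

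1. The first is $A\xi$ under A3. Under A3′ it is $A\xi+(\sigma_n/\sigma-1)AG$, which is $A\xi+o_p(\log^{-1/2}n)$ by (1).
2. The second is $O_p(p^{1/m}n^{-\eta-\kappa})=O_p(n^{-\kappa})$. This follows from (2), (6) and A4(a), on bounding the $m$th power of the maximum by the sum of the $m$th powers.
3. The third is $O(n^{-\kappa})$ by (6).
4. The fourth is $O(\sqrt n\,\|\beta_\perp\|_\infty)=o(\log^{-1/2}n)$.

The lemma gives $S\approx AG$, that is, $\hat\beta-\beta\approx\sigma DG$. The special case $\beta=0$, $e=\sigma G$ reads $\sigma LG\approx\sigma DG$. Transitivity proves (a).

### Step 3. Proof of (b)

Put $h=1-c_b$. By A4(b), every $|\beta_i|$ is at distance at least $hb$ from $b$. So thresholding selects exactly $N$ on the event
$$\mathcal E=\{\|\hat\beta-\beta\|_\infty\le hb/2\}.$$
By (7), Markov's inequality and a union bound,
$$\mathbb P(\mathcal E^c)=O(n^{\alpha_p+m\nu-m\eta})\to0.\tag{8}$$

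On $\mathcal E$, the statistic in (b) equals $\max(M,q)$, where
$$M=\max_{i\in N}|\hat\beta_i-\beta_i|/w_i,\qquad q=\max_{i\notin N}|\beta_i|/w_i,$$
and an empty maximum is $0$. Apply (a) with $t_i=xw_i$ on $N$ and $t_i=\infty$ elsewhere. It shows that $M$ has distribution function $H_{N,w}+o(1)$, uniformly.

It remains to show that $\mathbb P(M\le q)\to0$. For any $j\in N$,
$$\mathbb P(M\le q)\le\mathbb P\bigl(\sigma|(LG)_j|\le qw_j\bigr)+o(1)\le\frac{qw_j}{\sigma|L_j|}+o(1).$$
We have $|L_j|\ge|D_j|/2\ge\frac12\sqrt{c_a/n}$. If $w\equiv1$, then $q=o(n^{-1/2})$ by A5(b)(i). If $w=\tau$, then $q=o(1)$ and $w_j/|L_j|=O(1)$. In both cases the bound tends to zero, which proves (b).

### Step 4. The estimated parameters

From now on the original noise satisfies A3. Let $y$ equal $\hat\beta-\beta$ on $N$ and zero elsewhere. Let $z$ equal $\beta$ off $N$ and zero on $N$. By (7) and A5(a),
$$\mathbb E|y|^2=O(n^{-2\alpha_\sigma}),\qquad |z|^2\le b\sum_{i\notin N}|\beta_i|=O(n^{-\alpha_\sigma}).$$
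On $\mathcal E$ we have $\hat\theta-\beta=y-z$. Therefore
$$|\hat\theta-\beta|=O_p(n^{-\alpha_\sigma}+|z|)=O_p(n^{-\alpha_\sigma/2}).\tag{9}$$

Also on $\mathcal E$,
$$\hat\sigma^2=\frac{|e|^2}n+\frac{|X(y-z)|^2}n-\frac{2e\cdot Xy}n+\frac{2e\cdot Xz}n .$$
The first term is $\sigma^2+O_p(n^{-1/2})$, since $m>4$. The next two are $O_p(n^{-\alpha_\sigma})$, by $\|X\|^2\le C_\lambda n$ and Cauchy–Schwarz. The last has mean zero and variance $O(1/n)$, because $z$ is deterministic. As $\alpha_\sigma\le1/2$,
$$\hat\sigma^2-\sigma^2=O_p(n^{-\alpha_\sigma}).\tag{10}$$

### Step 5. Proof of (c)

Write $H=H_{N,1}$. Let $\Omega_n$ be the set of data vectors for which $\mathcal E$ holds, $|\hat\theta-\beta|\le1$ and $|\hat\sigma-\sigma|\le\log^{-2}n$. By (8)–(10), $\mathbb P(Y\in\Omega_n)\to1$.

Fix any sequence of data vectors, one from each $\Omega_n$. Then $Y^*=X\hat\theta+\hat\sigma G$ is a regression model with deterministic parameter $\hat\theta$. It satisfies the hypotheses under which we proved (b):

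- The design, filter and threshold are unchanged, and the noise satisfies A3′.
- We have $|\hat\theta|\le|\beta|+1=O(n^{\alpha_\beta})$.
- The vector $\hat\theta$ vanishes off $N$, and $|\hat\theta_i|\ge(1+h/2)b$ on $N$. So its threshold set is $N$, A5(b)(i) holds, and A4(b) holds with constant $(1+h/2)^{-1}$.
- A5(b)(ii) holds because $s=p$.

Thus $\sup_x|\mathbb P(T^*\le x\mid Y)-H(x)|\to0$ along this sequence. The sequence was arbitrary, so the convergence is uniform on $\Omega_n$ and hence holds in probability. Part (b) for the original model gives $\sup_x|\mathbb P(T\le x)-H(x)|\to0$. This proves the first assertion of (c).

For coverage, note that $H$ is continuous, because each $(LG)_i$ has positive variance. Fix $0<\epsilon<\min(\alpha^*,1-\alpha^*)$, and choose deterministic points $x_\pm$, depending on $n$, with $H(x_\pm)=1-\alpha^*\pm\epsilon$.

Let $F$ be the conditional or the empirical distribution function of $T^*$, so that $\hat c=\inf\{x:F(x)\ge1-\alpha^*\}$. In both cases
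$$F(x_\pm)=1-\alpha^*\pm\epsilon+o_p(1).$$
In the empirical case this uses that the conditional variance of $F(x_\pm)$ is at most $1/(4B_n)$. Hence $x_-\le\hat c\le x_+$ with probability tending to one, and
$$\mathbb P(T\le x_-)-o(1)\le\mathbb P(T\le\hat c)\le\mathbb P(T\le x_+)+o(1).$$
The outer terms tend to $1-\alpha^*-\epsilon$ and $1-\alpha^*+\epsilon$. Letting $\epsilon\downarrow0$ completes the proof. ∎

## 5. Two by-products

**The consistency theorems.** Estimate (7) gives $\|\hat\beta-\beta\|_\infty=O_p(n^{\alpha_p/m-\eta})$, which is Theorem 1 of [1]. Estimates (8), (9) and (10) give its Theorems 2, 3 and 4 with the same rates. Each was derived from the hypotheses of the corresponding theorem alone. In particular, none uses A5(b)(i), A6 or A7.

**Rank-deficient designs.** The hypothesis $s=p$ was used only to remove the last term of (5) in the bootstrap model. For ridge regression, Zhang and Politis [2, Algorithm 1] add $\hat\theta-X^+X\hat\theta$ to the bootstrap estimate before thresholding. This cancels that term exactly. With their correction, the proof above gives part (c) for every filter satisfying (Q), without the assumption $s=p$.

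## References

[1] Y.-A. Wang, Y. Zhang and Y. Zhang. *A unified spectral analysis of high-dimensional linear regression: debiasing and thresholding.* arXiv:2502.17261.

[2] Y. Zhang and D. N. Politis. *Ridge regression revisited: debiasing, thresholding and bootstrap.* Ann. Statist. 50 (2022). arXiv:2009.08071.

[3] V. Chernozhukov, D. Chetverikov and K. Kato. *Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors.* Ann. Statist. 41 (2013).

[4] V. Chernozhukov, D. Chetverikov and K. Kato. *Central limit theorems and bootstrap in high dimensions.* Ann. Probab. 45 (2017). arXiv:1412.3661.

[5] F. Nazarov. *On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure.* In Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1807, Springer, 2003.

[6] V. Chernozhukov, D. Chetverikov and K. Kato. *Detailed proof of Nazarov's inequality.* arXiv:1711.10696.

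[7] P. M. Aronow and P. Lopatto. *Optimal central limit theorem for bounded random variables in high dimensions.* arXiv:2609.07067.

[8] V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. *Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions.* arXiv:2611.21474.

[9] S. Chatterjee. *A simple invariance theorem.* arXiv:math/0508213.

[10] D. N. Politis, J. P. Romano and M. Wolf. *Subsampling.* Springer, 1999.
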